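\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\GM}{\operatorname{GM}}
\newcommand{\eps}{\varepsilon}

\title{Sharp adaptive sensing risk bounds for sparse signal detection and support estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic minimax risks in the adaptive sensing problems studied by Castro (\emph{Bernoulli} \textbf{20} (2014) 2217--2246). A vector in $\R^n$ has $s=o(n)$ non-zero entries of size $\mu$ and is measured entry by entry, in Gaussian noise, with total precision $m$. Put $\tau=m\mu^2/(2n)$. The minimax detection risk is $e^{-s\tau}+o(1)$. The minimax probability of not recovering the support exactly is $(1+o(1))\{1-(1-e^{-\tau})^s\}$, unless $\tau$ far exceeds $\log s$. In particular, for growing $s$ the transition at $\tau=\log s$ follows a Gumbel law. The lower bounds are non-asymptotic and hold for every adaptive procedure, even when $s$ is known. For adaptive compressed sensing with sufficiently sparse signals, we show that the minimax expected number of errors is $(1+o(1))se^{-\tau}$, and that reliable exact recovery is possible if and only if $\tau-\log s\to\infty$.
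\end{abstract}

\section{Introduction}

This paper is concerned with the smallest error that adaptive sensing can achieve for sparse signals, in the model of Haupt, Castro and Nowak \cite{HCN}. Measurements are chosen sequentially, and their number is unrestricted, but their total precision is at most $m$. Let $n$ be the dimension, $s$ the sparsity and $\mu$ the amplitude, and put $\tau=m\mu^2/(2n)$. Castro \cite{C} proved that the detection risk is at least $\frac12e^{-s\tau}$. He also proved that the expected number of errors of a support estimator, if less than one, is at least about $\frac12se^{-\tau}$, provided that the support size may be any of $s-1$, $s$ and $s+1$. He left open a gap between the upper and lower bounds for detection, the case of exactly $s$ non-zero entries, lower bounds on the probability of error, and the precise limits of adaptive compressed sensing.

Later work has addressed these questions at the level of rates or leading constants. Malloy and Nowak \cite{MN1} bounded the probability of error below by $1-\exp(-se^{-\tau}/4)$, for procedures that test each entry separately and in the same way. For arbitrary entry-wise procedures with known $s$, Simchowitz, Jamieson and Recht \cite{SJR} and Chen, Li and Qiao \cite{CLQ} showed that $\tau$ must be at least a constant multiple of $\log s$. T\'anczos and Castro \cite{TC} and Castro and T\'anczos \cite{CT1} analyzed sequential likelihood ratio tests under a constraint on the expected budget, and treated structured supports. Detection was studied further by Castro and T\'anczos \cite{CT2} and Kartik, Nayyar and Mitra \cite{KNM}. For related problems with binary noise, Zhu \emph{et al.} \cite{Z}, Wang \emph{et al.} \cite{W} and Gu, Li and Xu \cite{GLX} found the required budget up to a factor $1+o(1)$. At $\tau\approx\log s$, such a factor leaves the risk undetermined. In adaptive compressed sensing, lower bounds were given by Arias-Castro, Cand\`es and Davenport \cite{ACD} and in \cite{C}, and the procedure of Malloy and Nowak \cite{MN2} succeeds with probability $1-\eps$ when $\tau\ge10\log(8s/\eps)$.

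Here we determine the risk itself. Theorem~\ref{thm:det} improves the detection bound of \cite{C} for all values of the parameters, and is asymptotically attained. Theorem~\ref{thm:est}, the main result, gives the minimax probability of error in support estimation up to a factor $1+o(1)$, over all adaptive entry-wise procedures and with $s$ known. Theorem~\ref{thm:cs} treats arbitrary linear measurements. The matching procedures are sequential tests of Wald's type \cite{Wald}, and the new ideas are in the lower bounds.

\section{Problem setting}

Let $x\in\R^n$ be unknown. We observe
\[
Y_k=\langle A_k,x\rangle+W_k,\qquad k=1,2,\dots,
\]
where the $W_k$ are independent standard normal variables, and $A_k\in\R^n$ is a measurable function of $Y_1,\dots,Y_{k-1}$ and of independent extraneous randomness. For every realization we require
\begin{equation}\label{eq:budget}
\sum_{k}\|A_k\|^2\le m .
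\end{equation}
A procedure is \emph{entry-wise} if each $A_k$ has at most one non-zero entry. This is the model of \cite{C}, with $\|A_k\|^2$ the precision of the $k$th measurement. All procedures are entry-wise except those of Section~\ref{sec:cs}. We write
\[
T=\frac{m\mu^2}{2},\qquad \tau=\frac Tn,\qquad \rho=\frac sn ,
\]
where $\mu>0$ and $s\ge1$ are known. For $z\in\R^n$, let $\P_z$ be the law of the data when $x=\mu z$. Sets are identified with their indicator vectors, so $\P_S$ corresponds to the signal equal to $\mu$ on $S$ and zero elsewhere. Our lower bounds use only these signals. Our upper bounds hold whenever the non-zero entries are at least $\mu$.

It is convenient to have continuous likelihoods. We therefore realize $Y_k$ as the increment $Y(k)-Y(k-1)$ of the process $dY(t)=\langle A_{\lceil t\rceil},x\rangle\,dt+dW(t)$, where $W$ is a Brownian motion. The procedure still sees only the $Y_k$. Let $\F_t$ be generated by this process up to time $t$ and by the extraneous randomness, and put
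\begin{equation}\label{eq:L}
L_t(z)=\exp\Bigl(\mu\int_0^t\langle A_{\lceil r\rceil},z\rangle\,dY(r)-\frac{\mu^2}2\int_0^t\langle A_{\lceil r\rceil},z\rangle^2\,dr\Bigr),\qquad L=L_\infty .
\end{equation}
Under $\P_z$ the ratio $L_t(z')/L_t(z)$ is the stochastic exponential of a martingale with total quadratic variation $\mu^2\sum_k\langle A_k,z'-z\rangle^2$, which is bounded by \eqref{eq:budget}. Hence the ratio is a positive continuous martingale on $[0,\infty]$, and it is the density of $\P_{z'}$ with respect to $\P_z$ on $\F_t$, also when $t$ is a stopping time. For entry-wise procedures, writing $L_t(i)=L_t(\{i\})$, we have
\begin{equation}\label{eq:prod}
L_t(S)=\prod_{i\in S}L_t(i).
\end{equation}
We often use Ville's inequality: after any stopping time, a positive supermartingale ever grows by a factor $e^y$ with probability at most $e^{-y}$.

\section{Signal detection}

We test $S=\emptyset$ against $S\in\C$, where $\C$ is a class of sets of cardinality $s$. The risk of a test $\hat\Phi$ is
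\[
R(\hat\Phi)=\P_\emptyset(\hat\Phi=1)+\max_{S\in\C}\P_S(\hat\Phi=0),
\]
and $R^*$ is its infimum over all procedures. Let $\Xi=\bigcup_{S\in\C}S$, $N=|\Xi|$ and $r=s/N$. As in \cite{C}, the class is \emph{symmetric} if every $i\in\Xi$ belongs to a fraction $r$ of its members. The class of all $s$-sets is symmetric, with $N=n$.

\subsection{Main results -- Detection}

\begin{theorem}\label{thm:det}
If $\C$ is symmetric, then every procedure satisfies
\[
R(\hat\Phi)\ge e^{-r/e}\exp\Bigl(-\frac{sm\mu^2}{2N}\Bigr).
\]
\end{theorem}

Theorem 3.1 of \cite{C} has $1/2$ in place of the factor $e^{-r/e}$. The latter always exceeds $0.69$ and tends to one for sparse signals. In that regime the bound is exact.

\begin{coro}\label{cor:det}
For symmetric classes the following hold.
\begin{enumerate}
\item $\bigl|R^*-\exp(-sm\mu^2/(2N))\bigr|\le r+2\sqrt{r\log(1/r)}$.
\item Fix $\eps_0<1$. As $r\to0$, uniformly in $0<\eps\le\eps_0$, the infimum of the amplitudes for which $R^*\le\eps$ is $(1+o(1))\sqrt{\frac{2N}{sm}\log\frac1\eps}$.
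\item Along any sequence of problems, $R^*\to0$ if and only if $sm\mu^2/N\to\infty$.
\end{enumerate}
\end{coro}

The corollary is proved in Section~\ref{sec:dettight}. The proof of the theorem compares a mixture likelihood ratio with a geometric mean. A related device is used in \cite{KNM} for a single anomalous entry.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $B=\log L(\Xi)$, so that $\E_\emptyset e^B=1$ and $\E_\emptyset B\ge-T$. By \eqref{eq:prod}, symmetry and the arithmetic--geometric mean inequality,
\[
\bar L:=\frac1{|\C|}\sum_{S\in\C}L(S)\ge e^{rB}.
\]
Jensen's inequality now gives
\[
R(\hat\Phi)\ge\E_\emptyset[\hat\Phi+(1-\hat\Phi)\bar L]\ge\E_\emptyset e^{r\min(B,0)}\ge\exp\bigl(r\E_\emptyset B-r\E_\emptyset B^+\bigr).
\]
Since $B^+\le e^{B-1}$, we have $\E_\emptyset B^+\le1/e$, and the result follows.
\end{proof}

\subsection{Tightness of the detection lower bound}\label{sec:dettight}

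Our procedures measure single entries with a small precision $2\gamma/\mu^2$. We say that such a measurement has \emph{cost} $\gamma$, so that \eqref{eq:budget} allows a total cost $T$. After cost $t\in\gamma\mathbb N$ has been spent on entry $i$, its log-likelihood ratio can be represented as
\[
\sqrt2B_i(t)+(2x_i/\mu-1)t,
\]
where the $B_i$ are independent Brownian motions. We call this process the \emph{walk} of entry $i$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:walk}
Suppose that each $x_i$ is either zero or at least $\mu$.
\begin{enumerate}
\item For $y>0$, the walk of a zero entry reaches $[y,\infty)$ with probability at most $e^{-y}$, and the walk of a non-zero entry reaches $(-\infty,-y]$ with probability at most $e^{-y}$.
\item Assign levels $h_i>0$ to some of the entries, with $h=\sum h_i<T$. Let $\sigma_i$ be the cost at which the walk first reaches $(-\infty,-h_i]$ if $x_i=0$, or $[h_i,\infty)$ if $x_i\ge\mu$. For $\gamma$ small enough, depending only on $T$ and the levels,
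\[
\P\Bigl(\sum\sigma_i>T\Bigr)\le\exp\Bigl(-\frac{(T-h)^2}{4T}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:det}
Let $\alpha,\beta\in(0,1)$. There is a test with type I error at most $\alpha$ and type II error at most $\beta$, provided that
\[
\mu\ge\sqrt{\frac{2N}{sm}\log\frac1\beta}+\sqrt{\frac8m\log\frac1\alpha}.
\]
\end{prop}

This removes both the factor $\log\log\log n$ and the condition $s>\log\log\log n$ from Proposition 3.3 of \cite{C}.

\begin{proof}
Let $a=s^{-1}\log(1/\beta)$. Measure the entries of $\Xi$ in turn, each until its walk is at most $-a$. Accept the null hypothesis if this is completed within the budget, and otherwise stop and reject.

Under the alternative, acceptance requires the $s$ independent walks of the non-zero entries to reach $(-\infty,-a]$. This has probability at most $e^{-sa}=\beta$. Under the null, apply the second part of Lemma~\ref{lem:walk} with $h=Na$. The assumption reads $\sqrt T-\sqrt h\ge2\sqrt{\log(1/\alpha)}$, so $T-h\ge2\sqrt{T\log(1/\alpha)}$ and we reject with probability at most $\alpha$.
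\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
The lower bounds follow from Theorem~\ref{thm:det}. The condition in Proposition~\ref{prop:det} is
\[
\sqrt{rT}\ge\sqrt{\log(1/\beta)}+2\sqrt{r\log(1/\alpha)}.
\]
For the first claim we may assume $r<1$. Take $\alpha=r$ and $\sqrt{\log(1/\beta)}=(\sqrt{rT}-2\sqrt{r\log(1/r)})^+$. Then $R^*\le\alpha+\beta$, trivially so if $\beta=1$, and the claim follows because $y\mapsto e^{-y^2}$ is $1$-Lipschitz. For the second claim take $\alpha=r\eps$ and $\beta=(1-r)\eps$. For the third take $\alpha=\beta=e^{-rT/9}$.
\end{proof}

\section{Signal estimation}

We now estimate $S$ over the class $\C_s$ of all sets of cardinality exactly $s$. Our main criterion is $\P_S(\hat S\ne S)$. It is at most $\E_S|\hat S\Delta S|$, and $\C_s$ is contained in the class used in \cite{C}. Our lower bounds therefore apply to the risk and the class of that paper as well. In the proofs of the lower bounds, $\P$ and $\E$ without a subscript refer to the experiment in which $S$ is uniform on $\C_s$ and the data are drawn from $\P_S$.

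The main proof uses a martingale built from the elementary symmetric polynomials $e_j$, and needs a criterion for their positivity when the arguments have both signs.

\begin{lemma}\label{lem:sym}
Let $y=(y_i)$ be a finite family of numbers greater than $-1$, and let $k\ge0$ be an integer. If $\sum_iy_i/(1+y_i)\ge k$, then $1=e_0(y)\le e_1(y)\le\dots\le e_k(y)$.
\end{lemma}

For non-negative $y$ this is part of a theorem of Darroch \cite{D}. In general it is a form of the barrier bound on the roots of derivatives of a real-rooted polynomial; see Marcus, Spielman and Srivastava \cite{MSS} and Ravichandran \cite{Ra}. A direct proof is given in the Appendix.

\subsection{Main results -- Estimation}

Define
\[
p=1-(1-e^{-\tau})^s,\qquad b=1+\log\frac ns+(\tau-\log s)^+,\qquad\delta=\frac{sb}n+\frac{\tau+b}{\sqrt n}.
\]

\begin{theorem}\label{thm:est}
Every adaptive entry-wise procedure satisfies
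\[
\max_{S\in\C_s}\P_S(\hat S\ne S)\ge(1-25\delta)\,p .
\]
\end{theorem}

The number $p$ is the probability of an error when each non-zero entry is overlooked independently with probability $e^{-\tau}$, as in Koopman's formula for random search \cite{K}. When $\delta$ is small, a procedure cannot gain by making these errors occur together, although it knows $s$ and may move its budget freely between entries. Combining the theorem with Proposition~\ref{prop:est} below gives the exact asymptotic risk.

\begin{coro}\label{cor:est}
Let $P^*$ be the minimax probability of error over $\C_s$, and let $s=o(n)$. If
\begin{equation}\label{eq:range}
(\tau-\log s)^+=o\bigl(\min\{n/s,\sqrt n\}\bigr),
\end{equation}
then $P^*=(1+o(1))\,p$. In particular, if $s\to\infty$ and $\mu^2=\frac{2n}m(\log s+w)$ with $w\in\R$ fixed, then
\[
P^*\to1-\exp(-e^{-w}).
\]
\end{coro}

Indeed, the assumptions give $\delta\to0$. Since $P^*$ is non-increasing in $m$, it follows that for $s=o(n)$ we have $P^*\to0$ if and only if $\tau-\log s\to\infty$. This contains Corollary 4.1 of \cite{C}.

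\begin{proof}[Proof of Theorem~\ref{thm:est}]
We may assume $\delta<1/25$, so that $\rho<1/25$. Put
\[
a=\tau+20\delta,\qquad\kappa=e^{-a},\qquad c=3b+2 .
\]
We shall use the inequalities
\begin{equation}\label{eq:par}
a\le\log s+b,\qquad c\le5b,\qquad ne^{-b}\le s,\qquad n\delta\ge sb+\sqrt{Tb}.
\end{equation}
Let $\Omega=\{\hat S=S\}$. For any set $U$, the probabilities $\P_U(\hat S=S)$ sum over $S$ to at most one. Changing measure from $S$ to $U=S\setminus\{i\}$, or to $U=S\cup\{i\}$, and counting the sets $U$, we obtain
\begin{equation}\label{eq:count}
\E\Bigl[\1_\Omega\sum_{i\in S}\frac1{L(i)}\Bigr]\le\frac{\binom n{s-1}}{\binom ns}=\frac s{n-s+1},\qquad
\E\Bigl[\1_\Omega\sum_{i\notin S}L(i)\Bigr]\le\frac{\binom n{s+1}}{\binom ns}\le\frac ns .
\end{equation}

\emph{Step 1: a martingale.} By \eqref{eq:prod}, the process
\[
V_t=\sum_{S\in\C_s}\prod_{i\in S}\bigl(L_t(i)-\kappa\bigr)
\]
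is a linear combination of the processes $L_t(J)$, $J\subseteq\{1,\dots,n\}$. It is thus a $\P_\emptyset$-martingale on $[0,\infty]$, with $V_0=\binom ns(1-\kappa)^s$. We stop it before it can become negative. Suppressing $t$ in the notation, let
\[
z_i=a+\log L_t(i),\qquad y_i=\frac{e^{z_i}-1}c,\qquad q_i=\frac{y_i}{1+y_i}\in(-1,1),
\]
so that $V_t=(c\kappa)^se_s(y)$. We claim that
\begin{equation}\label{eq:q}
c\,q_i\ge\min(z_i,3b).
\end{equation}
The function $\psi(z)=c(e^z-1-z)-z(e^z-1)$ satisfies $\psi(0)=\psi'(0)=0$ and $\psi''(z)=(3b-z)e^z$. Hence $\psi\ge0$ on $(-\infty,3b]$, which is \eqref{eq:q} for $z_i\le3b$. The other case follows because $q_i$ increases with $z_i$.

Let $\zeta=\inf\{t\ge0:\sum_iq_i\le2s\}$, with $\inf\emptyset=\infty$. At time zero \eqref{eq:q} gives $\sum_iq_i\ge4s$, since $\min(a,3b)\ge20\rho b$. By continuity, $\sum_iq_i\ge2s$ at time $\zeta$, with equality if $\zeta<\infty$.

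At time $\zeta$ we therefore have $\sum_{i\notin S}q_i\ge s$ for every $S\in\C_s$. Lemma~\ref{lem:sym} shows that $e_s(y)\ge0$ and that $e_j(y_{S^c})\ge0$ for $j\le s$. If $y_i\ge0$ for all $i\in S$, then
\[
e_s(y)=\sum_{j=0}^se_{s-j}(y_S)\,e_j(y_{S^c})\ge\prod_{i\in S}y_i .
\]
In all cases, then, $V_\zeta\ge\prod_{i\in S}(L_\zeta(i)-\kappa)^+$ for every $S\in\C_s$. Optional stopping and a change of measure yield
\begin{align*}
(1-\kappa)^s&\ge\binom ns^{-1}\sum_{S\in\C_s}\E_\emptyset\Bigl[\1\{\hat S=S,\ \zeta=\infty\}\prod_{i\in S}(L(i)-\kappa)^+\Bigr]\\
&=\E\Bigl[\1_\Omega\1\{\zeta=\infty\}\prod_{i\in S}\Bigl(1-\frac\kappa{L(i)}\Bigr)^+\Bigr].
\end{align*}
The last product is at least $1-\kappa\sum_{i\in S}1/L(i)$, so \eqref{eq:count} gives
\begin{equation}\label{eq:step1}
\P(\Omega,\ \zeta=\infty)\le(1-\kappa)^s+2\rho\kappa .
\end{equation}

\emph{Step 2: success after stopping is unlikely.} Let $F_t=\sum_{i\notin S}\min(z_i,3b)$. Then
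\[
e^{F_t}=\min_{J\subseteq S^c}e^{a|J|+3b(n-s-|J|)}\,\frac{L_t(S\cup J)}{L_t(S)}
\]
is a minimum of $\P_S$-martingales, hence a $\P_S$-supermartingale. If $\zeta<\infty$, then $\sum_{i\notin S}q_i\le3s$ at time $\zeta$, and \eqref{eq:q} gives
\begin{equation}\label{eq:Fzeta}
F_\zeta\le3sc\le15sb .
\end{equation}
We show that $F_\infty$ is larger than this on most of $\Omega$. Outside an event of probability $3e^{-b}$, the following three inequalities hold on $\Omega$:
\begin{gather*}
\sum_{i\notin S}L(i)\le\frac{ne^b}s,\qquad\frac1s\sum_{i\in S}\frac1{L(i)}\le\frac{e^b}s,\\
\sum_{i\notin S}\log L(i)-\sum_{i\in S}\log L(i)\ge-T-2\sqrt{Tb}.
\end{gather*}
The first two follow from \eqref{eq:count} and Markov's inequality. The left side of the third is $\log(L(S^c)/L(S))$. Under $\P_S$ it equals $M_\infty-\langle M\rangle_\infty/2$ for a continuous martingale $M$ started at zero, and $\langle M\rangle_\infty\le2T$ because the procedure is entry-wise. The exponential martingale inequality gives $\P_S(M_\infty\le-2\sqrt{Tb})\le e^{-b}$.

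By \eqref{eq:par}, the first inequality implies that, at time $\infty$,
\[
\sum_{i\notin S}(z_i-3b)^+\le e^{a-3b}\sum_{i\notin S}L(i)\le ne^{-b}\le s .
\]
By Jensen's inequality, the second implies $\sum_{i\in S}\log L(i)\ge s(\log s-b)\ge s(a-2b)$. Together with the third, these give
\[
F_\infty\ge(n-s)a+s(a-2b)-T-2\sqrt{Tb}-s=20n\delta-2sb-s-2\sqrt{Tb}\ge17sb .
\]
If also $\zeta<\infty$, then $F_\infty-F_\zeta\ge b$ by \eqref{eq:Fzeta}. By Ville's inequality such an increase has probability at most $e^{-b}$. Thus
\begin{equation}\label{eq:step2}
\P(\Omega,\ \zeta<\infty)\le4e^{-b}.
\end{equation}

\emph{Step 3: conclusion.} We have $p\ge e^{-\tau}\ge\kappa$ and $p\ge1-\exp(-se^{-\tau})\ge\frac12\min(1,se^{-\tau})$. Hence
\[
4e^{-b}=\frac4e\,\rho\min(1,se^{-\tau})\le3\rho p .
\]
The function $u\mapsto1-(1-u)^s$ is concave on $[0,1]$ and vanishes at zero, so $1-(1-\kappa)^s\ge e^{-20\delta}p$. From \eqref{eq:step1} and \eqref{eq:step2} we conclude that
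\[
\P(\hat S\ne S)\ge(e^{-20\delta}-5\rho)\,p\ge(1-25\delta)\,p .\qedhere
\]
\end{proof}

\subsection{Tightness of the estimation lower bound}

The bound is attained by running a sequential likelihood ratio test on each entry. This is the procedure analyzed in \cite{MN1,TC} under a constraint on the expected budget. We calibrate it more finely and enforce \eqref{eq:budget}. The proof is in the Appendix.

\begin{prop}\label{prop:est}
If $\delta\le1/25$, there is an entry-wise procedure such that, for every $S$ with $|S|\le s$,
\[
\P_S(\hat S\ne S)\le(1+6\delta)\,p\qquad\text{and}\qquad\E_S|\hat S\Delta S|\le(1+6\delta)\,se^{-\tau}.
\]
\end{prop}

\subsection{Relation to compressed sensing}\label{sec:cs}

We now allow arbitrary vectors $A_k$ subject to \eqref{eq:budget}, which is the model of \cite{MN2}. The factorization \eqref{eq:prod} fails, and a different argument is needed. Let $H(u)=-u\log u-(1-u)\log(1-u)$.

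\begin{theorem}\label{thm:cs}
Let $s<n/3$, and consider any adaptive compressed sensing procedure.
\begin{enumerate}
\item If $\max_{S\in\C_s}\E_S|\hat S\Delta S|\le\eps$, then $\tau\ge(1-3\rho)\log(s/\eps)-H(3\rho)$.
\item We have $\min_{S\in\C_s}\P_S(\hat S=S)\le e^\tau(s+1)^{-(1-\rho)}$.
\item If $\max_{S\in\C_s}\P_S(\hat S\ne S)\le\eps\le e^{-4}$, then
\[
\tau\ge(1-\rho)\log\frac{s+1}\eps-5\log\log\frac1\eps-13 .
\]
\end{enumerate}
\end{theorem}

The proof is in the Appendix. Proposition 4.2 of \cite{C} requires the budget to hold only in expectation, but it needs several support sizes and does not bound the probability of error. Theorem~\ref{thm:cs} and Proposition~\ref{prop:est}, the latter used with a reduced budget if necessary, give the following.

\begin{coro}\label{cor:cs}
Let $n\to\infty$ with $s=o(n)$.
\begin{enumerate}
\item If \eqref{eq:range} holds and $s\tau=o(n)$, the minimax expected number of errors over $\C_s$ is $(1+o(1))se^{-\tau}$, both for entry-wise and for compressed sensing.
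\item If $s\log s=O(n)$, the minimax probability of error of compressed sensing over $\C_s$ tends to zero if and only if $\tau-\log s\to\infty$. It tends to one if $\tau-\log s\to-\infty$.
\end{enumerate}
\end{coro}

Linear measurements can therefore reduce the number of observations, but in this regime they do not lower the critical amplitude $\sqrt{(2n/m)\log s}$.

\section{Conclusion}

We have found the asymptotic minimax risks of adaptive entry-wise sensing for detection and exact support recovery. For adaptive compressed sensing we have found the asymptotic minimax number of errors and the condition for reliable recovery.

Some questions remain. We do not know whether the formula $1-(1-e^{-\tau})^s$ holds for compressed sensing, or whether the iterated logarithm in Theorem~\ref{thm:cs} can be removed. Our bounds are not asymptotically exact when $s$ is proportional to $n$, and there they do not supersede Theorem 4.1 of \cite{C}. Finally, the matching procedures assume non-negative signals and use the values of $s$ and $\mu$. The exact cost of unknown signs or parameters is not determined here.

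\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Increasing $x_i$ raises the whole walk, so we may assume that the non-zero entries equal $\mu$. The first claim is Ville's inequality for the martingales $\exp(\pm\sqrt2B_i(t)-t)$.

For the second claim, change the sign of $B_i$ for the zero entries. Then $\sigma_i$ is the first $t\in\gamma\mathbb N$ with $t+\sqrt2B_i(t)\ge h_i$. Let $\sigma_i^0$ be the corresponding passage time for real $t$. Almost surely the path is continuous and exceeds $h_i$ at times arbitrarily close to $\sigma_i^0$, so $\sigma_i\to\sigma_i^0$ as $\gamma\to0$. By the strong Markov property, $\sum\sigma_i^0$ is distributed as the passage time of $t+\sqrt2B(t)$ to the level $h$, for a single Brownian motion $B$. Hence
\[
\limsup_{\gamma\to0}\P\Bigl(\sum\sigma_i>T\Bigr)\le\P\Bigl(\sum\sigma_i^0\ge T\Bigr)\le\P\bigl(T+\sqrt2B(T)\le h\bigr)\le\tfrac12e^{-(T-h)^2/(4T)}.
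\]
The factor $1/2$ gives the claim for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
We use induction on $k$, the case $k=0$ being trivial. Let $q_i=y_i/(1+y_i)$, let $y^{(i)}$ be $y$ with $y_i$ deleted, and put $e_{-1}=0$. Since $q_i<1$, the statement for $k-1$ applies to $y$ and to each $y^{(i)}$. In particular $e_{k-1}(y)\ge1$ and
\[
d_i:=e_{k-1}(y^{(i)})-e_{k-2}(y^{(i)})\ge0 .
\]
From $e_{k-1}(y)=(1+y_i)e_{k-1}(y^{(i)})-y_id_i$ we obtain
\[
y_ie_{k-1}(y^{(i)})=q_ie_{k-1}(y)+\frac{y_i^2}{1+y_i}\,d_i\ge q_ie_{k-1}(y).
\]
Summing over $i$ gives $ke_k(y)\ge ke_{k-1}(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
Let $a=\tau-3\delta$ and $a'=\tau+2b$, and note that $e^{3\delta}\le1+4\delta$. If $a\le0$, then $1\le(1+4\delta)e^{-\tau}$ and the estimator $\hat S=\emptyset$ suffices. Otherwise, measure each entry in turn until its walk leaves $(-a,a')$, and include the entry in $\hat S$ if the exit is at the top. If the next measurement would violate the budget, stop and return the entries included so far.

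First ignore the budget. We have $e^{-a'}\le\rho^2e^{-\tau}$. By the first part of Lemma~\ref{lem:walk}, the expected number of errors is at most
\[
se^{-a}+ne^{-a'}\le s(e^{-a}+\rho e^{-\tau})\le(1+5\delta)se^{-\tau}.
\]
By independence and Bernoulli's inequality, the probability of no error is at least
\[
(1-e^{-a})^s(1-e^{-a'})^n\ge\bigl[(1-e^{-a})(1-\rho e^{-\tau})\bigr]^s=(1-u)^s,
\]
where $e^{-\tau}\le u\le(1+5\delta)e^{-\tau}$. By concavity, $1-(1-u)^s\le(1+5\delta)p$.

Now apply the second part of Lemma~\ref{lem:walk}, with levels $a'$ on $S$ and $a$ elsewhere. Their sum satisfies
\[
h\le(n-s)a+sa'\le T-2n\delta+2sb=T-2\sqrt n\,(\tau+b).
\]
For small $\gamma$, the procedure therefore stops early with probability at most $e^{-\tau-b}\le\delta e^{-\tau}\le\delta p$. Early stopping adds at most $s$ errors, so both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
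On $\C_s$ the sum of the entries of $x$ is known to be $s\mu$. We may therefore subtract from $A_k$ the mean $\bar A_k$ of its entries, measure with the resulting vector, and add $\bar A_ks\mu$ to the observation. This reproduces the law of $\hat S$ for every $S\in\C_s$ and preserves \eqref{eq:budget}. So we assume that the entries of each $A_k$ sum to zero.

For $z\in\R^n$ and an index $v$, write $z+v$ and $z-v$ for $z$ with its $v$th entry raised or lowered by one. Let $\GM_v$ denote the geometric mean over $v=1,\dots,n$. When $\log L_t(z+v)-\log L_t(z)$ is summed over $v$, the terms linear in the $v$th entry of $A_k$ cancel. Thus \eqref{eq:L} gives
\begin{equation}\label{eq:GM}
\GM_vL_t(z+v)=e^{-\theta_t}L_t(z),\qquad\theta_t=\frac{\mu^2}{2n}\int_0^t\|A_{\lceil r\rceil}\|^2\,dr\le\tau .
\end{equation}

\emph{Part 1.} We may assume $|\hat S|\le2s$, since a larger estimate has more errors than the empty set. Fix $K\in\C_{s-1}$ and let $w_v=L(K+v)/L(K)$. Choose a set $D\supseteq K\cup\hat S$ with $|D|=3s$. Since $\E_K\sum_vw_v=n$, Jensen's inequality gives
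\[
\E_K\sum_{v\in D}\log w_v\le3s\log\frac n{3s}.
\]
By \eqref{eq:GM} we have $\sum_v\log w_v\ge-n\tau$. Using Jensen's inequality again,
\begin{align*}
\sum_{v\notin K}\P_{K+v}(v\notin\hat S)\ge\E_K\sum_{v\notin D}w_v
&\ge(n-3s)\exp\Bigl(-\frac{n\tau+3s\log(n/(3s))}{n-3s}\Bigr)\\
&=n\exp\Bigl(-\frac{\tau+H(3\rho)}{1-3\rho}\Bigr).
\end{align*}
The sum of the left side over $K$ is $\binom ns\E|S\setminus\hat S|$. As $\binom n{s-1}/\binom ns\ge s/n$, we obtain $\eps\ge s\exp(-(\tau+H(3\rho))/(1-3\rho))$, as claimed.

\emph{Part 2.} Put $\chi=\tau-(1-\rho)\log(s+1)$. To each vector $U=S+v$, with $S\in\C_s$ and $v$ arbitrary, attach a random variable $G(U)\ge0$ with $\E_UG(U)\le1$. We show that
\begin{equation}\label{eq:up}
\E\bigl[\1\{\hat S=S\}\GM_vG(S+v)\bigr]\le e^\chi .
\end{equation}
Part 2 is the case $G=1$.

Let $d(U)$ be the number of pairs $(S,v)$ with $S+v=U$. Then $d(S+v)$ is $s+1$ if $v\notin S$ and $1$ otherwise. For fixed $U$, the events $\{\hat S=S\}$ belonging to these pairs are disjoint. Therefore
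\[
n\binom ns=\sum_Ud(U)\ge\sum_{S\in\C_s}\E_S\Bigl[\1\{\hat S=S\}\sum_vd(S+v)\frac{L(S+v)}{L(S)}G(S+v)\Bigr].
\]
By the arithmetic--geometric mean inequality and \eqref{eq:GM}, the inner sum is at least $ne^{-\chi}\GM_vG(S+v)$. This proves \eqref{eq:up}.

\emph{Part 3.} We run the procedure on a signal with one entry deleted, and compare it with the intended experiment at a stopping time. Comparisons of this kind are used in \cite{SJR,CLQ}. Inequality \eqref{eq:two} below is modelled on the entropy inequality for sums of Kaimanovich and Vershik \cite{KV}. Put
\[
l=\log\frac1\eps\ge4,\qquad\xi=l-\log(8l)>0,\qquad w=2\log(16l),\qquad y=\Bigl(1-\rho-\frac1l\Bigr)\xi-w .
\]

\emph{Definitions.} For a vector $Z$ of the form $K+u$, with $K\in\C_{s-1}$ and $u$ arbitrary, let $g_t(Z)$ be the average of $L_t(K)$ over all such representations of $Z$. Thus $g_t(S)=s^{-1}\sum_{u\in S}L_t(S-u)$ for $S\in\C_s$. Define
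\[
M_t(Z)=\frac{g_t(Z)}{L_t(Z)},\qquad\sigma(Z)=\inf\{t\ge0:M_t(Z)\ge e^\xi\},\qquad\Lambda_t(K)=\frac1n\sum_v\log M_t(K+v).
\]
By continuity, $M_{\sigma(Z)}(Z)\le e^\xi$, with equality if $\sigma(Z)<\infty$. For $U=S+v$ with $S\in\C_s$, let
\[
X_t(U)=\frac1{L_t(U)}\sum_{u:\,U_u>0}\frac{U_u}{s+1}\,g_t(U-u),\qquad X^*(U)=\sup_tX_t(U).
\]
The process $X_t(U)$ is a positive $\P_U$-martingale started at one. Ville's inequality gives $\E_UX^*(U)^{1-1/l}\le l$.

Under the measure $\Q$, let $K$ be uniform on $\C_{s-1}$, let the data be drawn from $\P_K$, and let $u$ be uniform on $\{1,\dots,n\}$ and independent of both. Given $K+u=Z$, the data have density process $M_t(Z)$ with respect to $\P_Z$. Write $\sigma=\sigma(K+u)$. If each $f(K,u)\ge0$ is $\F_{\sigma(K+u)}$-measurable, a change of measure gives
\begin{equation}\label{eq:change}
\E_\Q[\1\{u\notin K\}f(K,u)]=\frac{n-s+1}n\,\E\Bigl[\frac1s\sum_{u\in S}\frac{L_{\sigma(S)}(S-u)}{L_{\sigma(S)}(S)}\,f(S-u,u)\Bigr].
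\end{equation}
We bound the $\Q$-probabilities of three events.

\emph{First event.} By independence, $\Q(\hat S=K+u)\le1/n$. Apply \eqref{eq:change} to the indicator of $\{\sigma=\infty,\ \hat S\ne K+u\}$. This gives
\begin{equation}\label{eq:ev1}
\Q(u\notin K,\ \sigma=\infty)\le\frac1n+e^\xi\eps=\frac1n+\frac1{8l}.
\end{equation}

\emph{Second event.} By \eqref{eq:GM}, $L_t(K)e^{\Lambda_t(K)}=e^{\theta_t}\GM_vg_t(K+v)$. The geometric mean is concave, and
\[
\frac1s\sum_{u\in S}g_t(S-u+v)\le2L_t(S+v)X_t(S+v).
\]
Using \eqref{eq:GM} once more, we find that for all $t$,
\begin{equation}\label{eq:two}
\frac1s\sum_{u\in S}\frac{L_t(S-u)}{L_t(S)}\,e^{\Lambda_t(S-u)}\le2\GM_vX^*(S+v).
\end{equation}
Take $f=\1\{\Lambda_\sigma(K)\ge y\}$ in \eqref{eq:change}. The integrand on the right is at most $e^\xi$. By \eqref{eq:two}, it is also at most $2e^{-y}\GM_vX^*(S+v)$. On $\{\hat S\ne S\}$ we use the first bound. On $\{\hat S=S\}$ we use the product of the two bounds raised to the powers $1/l$ and $1-1/l$, and apply \eqref{eq:up} with $G=(X^*)^{1-1/l}/l$. Since $\xi,y\le l$, we get
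\begin{equation}\label{eq:ev2}
\Q\bigl(u\notin K,\ \Lambda_\sigma(K)\ge y\bigr)\le e^\xi\eps+e^{\xi/l}(2e^{-y})^{1-1/l}\,le^\chi\le\frac1{8l}+2e^2le^{\chi-y}.
\end{equation}

\emph{Third event.} Let
\[
D(Z)=\max\Bigl\{\sup_{0\le t\le\infty}\log\frac1{M_t(Z)},\ \sup_{\sigma(Z)\le t\le\infty}\log\frac{M_{\sigma(Z)}(Z)}{M_t(Z)}\Bigr\},\qquad\bar D=\frac1n\sum_vD(K+v).
\]
Under $\Q$, given $K+u=Z$, the process $1/M_t(Z)$ is a positive martingale. By Ville's inequality, each of the two suprema is stochastically dominated by a standard exponential variable. Hence $\E_\Q e^{D(K+u)/2}\le4$. Now $\bar D$ is the conditional expectation of $D(K+u)$ given $K$ and the data, so $\E_\Q e^{\bar D/2}\le4$ and
\begin{equation}\label{eq:ev3}
\Q(\bar D>w)\le4e^{-w/2}=\frac1{4l}.
\end{equation}

\emph{Conclusion.} Order the indices $v\notin K$ by decreasing $\sigma(K+v)$, breaking ties by index. Let $E$ be the event that $u$ is among the first $1+\lceil n/l\rceil$ of them. There are enough indices because $s<n/3$ and $l\ge4$. Since $u$ is independent of $K$ and the data,
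\[
\Q(E)\ge\frac1n+\frac1l .
\]
On $E$, at least $n(1-\rho-1/l)$ indices $v$ satisfy $\sigma(K+v)\le\sigma$. If $\sigma<\infty$, each of them has $\log M_\sigma(K+v)\ge\xi-D(K+v)$, while every other index has $\log M_\sigma(K+v)\ge-D(K+v)$. If in addition $\bar D\le w$, it follows that $\Lambda_\sigma(K)\ge y$.

Thus $E$ is covered by the events in \eqref{eq:ev1}, \eqref{eq:ev2} and \eqref{eq:ev3}. Adding these bounds gives $1/(2l)\le2e^2le^{\chi-y}$, and therefore
\begin{align*}
\chi\ge y-\log(4e^2l^2)&\ge(1-\rho)l-1-\log(8l)-2\log(16l)-\log(4e^2l^2)\\
&\ge(1-\rho)l-5\log l-13 .
\end{align*}
By the definitions of $\chi$ and $l$, this is the claim.
\end{proof}

\end{document}
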